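\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\ensuremath{\exists\R}}
\newcommand{\NoMap}{\textsc{NoMap}\xspace}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\title{The Complexity of Simultaneous Geometric Embedding\\ without Mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Planar graphs $G_1,\dots,G_k$ with $n$ vertices each have a
  \emph{simultaneous geometric embedding without mapping} if some set of $n$
  points carries a plane straight-line drawing of every one of them. Each graph
  may assign its vertices to the points in its own way.

  The version in which all graphs must use the same assignment is complete for
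  \ER, the existential theory of the reals. For the version without mapping,
  not even NP-hardness was known.

  We prove that simultaneous geometric embedding without mapping is
  \ER-complete, even for $k\le n^\epsilon$ with any fixed $\epsilon>0$. If the
  graphs have to share a prescribed outer triangle, then six graphs suffice. We
  also construct collections that can be embedded without mapping, but only on
  grids of doubly exponential size.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $G_1,\dots,G_k$ be planar graphs with $n$ vertices each. A
\emph{simultaneous geometric embedding without mapping} consists of a set
$P\subset\R^2$ of $n$ points and bijections $\phi_i:V(G_i)\to P$ such that the
straight-line drawing of $G_i$ given by $\phi_i$ is plane for every $i$. We
write \NoMap for the problem of deciding whether such an embedding exists.
Unless stated otherwise, $k$ is not fixed. In \emph{rooted} \NoMap, every $G_i$
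comes with an ordered triple of pairwise adjacent vertices, its \emph{roots}.
All $\phi_i$ must send the roots to the same ordered triple of points, and these
points must be the vertices of the convex hull of $P$.

Brass et al.~\cite{brass} introduced simultaneous geometric embeddings both with
and without mapping. Their question of whether any two planar graphs of the same
order can be embedded without mapping is still open. Most of the subsequent work
on this version has gone into finding any negative instances at all. Cardinal,
Hoffmann and Kusters~\cite{chk} found one with $7393$ graphs, and a rooted one
with three graphs. Scheucher, Schrezenmaier and Steiner~\cite{sss} lowered the
first number to $49$ by a computer search. Steiner~\cite{steiner} lowered it to
$30$ by a probabilistic argument. He also showed that $O(\log n)$ graphs suffice
for every large $n$, improving an exponential bound of Goenka, Semnani and
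Yip~\cite{goenka}.

The class \ER\ consists of the problems that reduce in polynomial time to the
solvability, over the reals, of a system of polynomial equations and
inequalities with integer coefficients~\cite{schaefer2010}. It contains NP and
is contained in PSPACE~\cite{canny}. Many realizability questions in discrete
geometry are complete for \ER; the compendium~\cite{compendium} lists them.

One of these is simultaneous geometric embedding \emph{with} mapping, where the
graphs share their vertex set and $\phi_1=\dots=\phi_k$. That problem is NP-hard
for two graphs~\cite{estrella}, and its \ER-completeness follows from work of
Kyn\v{c}l~\cite{kyncl} and Gassner et al.~\cite{gassner}. Cardinal and
Kusters~\cite{ck} gave a direct reduction, which works for
$k=\Omega(n^\epsilon)$ and shows that a grid of size $2^{2^{\Omega(n)}}$ may be
needed. The number of graphs was later brought down to $240$ by
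Schaefer~\cite{schaefer2021} and to $31$ by F\"orster et al.~\cite{foerster}. All
these reductions let several graphs constrain the same named vertex, and this
is not possible without a mapping. K\"unzel and Rollin~\cite{kuenzel} note that
the complexity of the problem without mapping seems not to have been studied.
Drawing a planar graph on a \emph{given} point set is NP-hard~\cite{cabello},
but in \NoMap the point set is free.

We determine the complexity of \NoMap: it is \ER-complete, even when
$k\le n^\epsilon$ (Theorem~\ref{thm:nomap}). The rooted problem is \ER-complete
already for six graphs (Theorem~\ref{thm:rooted}). In both problems, a positive
instance can require coordinates with exponentially many bits
(Theorem~\ref{thm:coordinates}). In place of vertex names we use counting. A
graph can prescribe how many points lie in each of a family of nested triangles.
We show that six such prescriptions force the points into a grid whose rows and
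columns can still be spaced freely, and can at the same time impose arithmetic
constraints on the spacing. A pigeonhole argument then removes the need for a
common outer triangle. We do not settle the question of Brass et al.\ on two
graphs, or the complexity of the unrooted problem for fixed $k$.

Section~\ref{sec:patterns} introduces the counting prescriptions, which we call
patterns. Section~\ref{sec:reduction} contains the two hardness proofs, and
Section~\ref{sec:grid} the bounds on coordinates.

\section{Order types and patterns}
\label{sec:patterns}

A plane straight-line drawing stays plane under small perturbations, so we
assume throughout that $P$ is in general position. The \emph{order type} of $P$
records the orientation of each triple of its points, and it determines which
segments spanned by $P$ cross. In \emph{uniform order type realizability} we are
given a nonzero sign for each triple of indices and ask for points with these
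orientations. This problem is \ER-complete by Mn\"ev's universality
theorem~\cite{mnev,shor}; see also~\cite{ck}.

Both versions of \NoMap belong to \ER. Introduce coordinates for the points of
$P$ and for all vertices of all graphs. A quantifier-free formula of polynomial
size can state that every vertex is at a point of $P$, that no two vertices of a
graph coincide, that each drawing is plane, and that the condition on the roots
holds.

We write $\Delta(a,b,c)$ for the open triangle with corners $a,b,c$. A
\emph{pattern} is either an integer $w\ge0$ or a triple $(\Pi',\Pi'',\Pi''')$ of
patterns. Let $(a,b,c)$ be an ordered triple of distinct points of $P$.
\begin{itemize}
\item It \emph{fits} $w$ if $\Delta(a,b,c)$ contains exactly $w$ points of $P$.
\item It \emph{fits} $(\Pi',\Pi'',\Pi''')$ if there is a point
  $s\in P\cap\Delta(a,b,c)$ such that $(s,b,c)$, $(a,s,c)$ and $(a,b,s)$ fit
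  $\Pi'$, $\Pi''$ and $\Pi'''$, respectively.
\end{itemize}
A pattern determines the number of points in any triangle that fits it. This
number is its \emph{size}. Patterns are \emph{compatible} if some triple in some
point set fits all of them. We will describe patterns in words, naming the
corners instead of keeping track of their order.

The point $s$ in the definition is determined by the sizes of $\Pi'$, $\Pi''$
and $\Pi'''$. Indeed, any other candidate $s'$ lies in one of the three
triangles at $s$, and the corresponding triangle at $s'$ then contains fewer
points. We refer to this as \emph{uniqueness}. It is the known reason why a
planar $3$-tree with a fixed outer triangle has at most one drawing on a given
point set~\cite{nishat,chk}.

Each pattern $\Pi$ defines a planar graph $G(\Pi)$ with roots $a,b,c$. The graph
$G(0)$ is the triangle $abc$. For $w\ge1$, we get $G(w)$ from it by adding a
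vertex $s$ adjacent to $a,b,c$ and $w-1$ leaves adjacent to $s$. For a triple of
patterns, we add a vertex $s$ adjacent to $a,b,c$ and glue the graphs of the
three patterns along their roots onto $(s,b,c)$, $(a,s,c)$ and $(a,b,s)$. The
\emph{interior} of $G(\Pi)$ is the graph left after deleting the roots. If it is
not empty, then it is connected and has a vertex adjacent to all three roots.

\begin{lemma}
  \label{lem:graph}
  Let the convex hull of $P$ be the triangle $abc$. Then $G(\Pi)$ has a plane
  straight-line drawing with vertex set $P$ and with its roots at $a,b,c$ if and
  only if $(a,b,c)$ fits $\Pi$.
\end{lemma}
\begin{proof}
  If $\Pi$ is an integer, only the number of points matters, since any inner
  point can be joined to all other points without crossings. Otherwise, the
  edges from $s$ to the roots cut $\Delta(a,b,c)$ into three triangles. In a
  plane drawing, a nonempty interior of the graph glued onto $(s,b,c)$ lies in
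  just one of them, as it is connected. It has a vertex adjacent to $s$, $b$ and
  $c$, so that triangle is $\Delta(s,b,c)$. The same holds for the other two
  graphs, and both directions follow by induction.
\end{proof}

Hence the graphs of a family of patterns form a positive instance of rooted
\NoMap exactly if the patterns are compatible.

Most of our patterns have the following form. Consider a triangle with corners
$A,u,v$. A \emph{fan from $u$ to $v$ with apex $A$} is a sequence
$w_1,\dots,w_s$ of points of $P$ with $w_i\in\Delta(A,w_{i-1},v)$ for all $i$,
where $w_0=u$. These points appear in this order around $A$. With $w_{s+1}=v$,
the fan cuts the triangle into \emph{blades} $\Delta(A,w_{i-1},w_i)$, numbered
$i=1,\dots,s+1$, and \emph{pockets} $\Delta(v,w_{i-1},w_i)$, numbered
$i=1,\dots,s$. The existence of a fan whose blades and pockets fit given
patterns is again a pattern.

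We say that the points of $P$ in $\Delta(A,u,v)$ are \emph{stacked on the side
$Av$} if they can be numbered $q_1,\dots,q_m$ so that $q_j\in\Delta(A,q_i,v)$
whenever $i<j$. For given $m$ this is a pattern, namely a fan with empty blades
and pockets. For two points $p,q$ in the triangle, we have $q\in\Delta(A,p,v)$
if and only if the ray from $p$ through $q$ meets the side $Av$, and this
relation is transitive. So the points are stacked on a side if and only if every
line through two of them crosses that side.

Once points are stacked, other patterns can address them by their indices.

\begin{lemma}
  \label{lem:count}
  Let $[i_1,j_1],[i_2,j_2],\dots$ be disjoint intervals in $\{1,\dots,m\}$ and
  let $0\le n_\ell<j_\ell-i_\ell$ be integers. From these data we can compute, in
  time polynomial in $m$, a pattern $U$ of size $m$ with the following property.
  If the points $q_1,\dots,q_m$ in $\Delta(A,u,v)$ are stacked on $Av$ in this
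  order, then $(A,u,v)$ fits $U$ if and only if
  $\Delta(A,q_{i_\ell},q_{j_\ell})$ contains exactly $n_\ell$ points for every
  $\ell$.
\end{lemma}
\begin{proof}
  Let $1=k_1<\dots<k_s=m$ be the indices that are not in the interior of any of
  the intervals. The pattern $U$ asks for a fan $w_1,\dots,w_s$ from $u$ to $v$
  with apex $A$. If $[k_{h-1},k_h]=[i_\ell,j_\ell]$, then blade $h$ must contain
  $n_\ell$ points and pocket $h$ must contain $j_\ell-i_\ell-1-n_\ell$ points.
  All other blades and pockets must be empty.

  In such a fan, $\Delta(A,w_h,v)$ contains $m-k_h$ points. Since
  $\Delta(A,q_i,v)$ contains exactly $m-i$ points, we get $w_h=q_{k_h}$, and the
  counts are as claimed. Conversely, $q_{k_1},\dots,q_{k_s}$ is a fan, and blade
  $h$ and pocket $h$ together contain exactly the points with indices strictly
  between $k_{h-1}$ and $k_h$. So this fan meets the requirements whenever the
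  counts are right.
\end{proof}

\section{\ER-completeness of embedding without mapping}
\label{sec:reduction}

We start with the rooted problem and afterwards dispose of the roots.

\subsection{Reduction to the rooted problem}

The variables of our reduction will be ratios of distances between parallel
lines. We first put the source problem into a form that suits this encoding.

\subsubsection{Ratio systems}
\label{sec:ratio}

For $\lambda,\mu>0$ let
\[
  f(\lambda,\mu)=\lambda(1+\mu),\qquad
  g(\lambda,\mu)=\frac{\lambda\mu}{1+\lambda}.
\]
Both functions are strictly increasing in each argument. A \emph{ratio system}
is a finite set of \emph{constraints} of the form $\nu>\psi(\lambda,\mu)$ or
$\nu<\psi(\lambda,\mu)$. Here $\psi\in\{f,g\}$, and $\lambda,\mu,\nu$ are
variables, not necessarily distinct, that range over the positive reals.

\begin{lemma}
  \label{lem:ratio}
  It is \ER-hard to decide whether a ratio system has a solution.
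\end{lemma}
\begin{proof}
  We have $f(g(\lambda,\mu),\lambda)=\lambda\mu$ and
  $f(\lambda,\mu/\lambda)=\lambda+\mu$. By monotonicity and continuity,
  \begin{align*}
    \nu>\lambda\mu&\iff\exists\,\omega>0:\
      \omega>g(\lambda,\mu)\ \wedge\ \nu>f(\omega,\lambda),\\
    \nu>\lambda+\mu&\iff\exists\,\omega>0:\
      \mu<\lambda\omega\ \wedge\ \nu>f(\lambda,\omega).
  \end{align*}
  The same holds with all inequalities other than $\omega>0$ reversed. So a ratio
  system can say that a variable is larger, or smaller, than the sum or the
  product of two variables.

  We reduce from uniform order type realizability. After a translation, all
  coordinates of a realization are positive. A triple $p,q,r$ is oriented
  counterclockwise if and only if
  \[
    x_py_q+x_qy_r+x_ry_p>x_qy_p+x_ry_q+x_py_r.
  \]
  Write this as $a_1+a_2+a_3>b_1+b_2+b_3$. It holds if and only if there are
  positive numbers with $a_i'<a_i$ and $b_i'>b_i$ for $i=1,2,3$, with
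  $a'<a_1'+a_2'$ and $b'>b_1'+b_2'$, and with $b'+b_3'<\omega<a'+a_3'$. This takes
  a constant number of constraints per triple.
\end{proof}

Given reals $X_0<X_1<X_2<X_3$, put
$\rho_{\alpha\beta\gamma}=(X_\gamma-X_\beta)/(X_\beta-X_\alpha)$. Then
\[
  \rho_{013}=f(\rho_{012},\rho_{123}),\qquad
  \rho_{023}=g(\rho_{012},\rho_{123}).
\]
We give every constraint four such numbers of its own and replace it by three
\emph{comparisons}. For $\nu>f(\lambda,\mu)$ they are
\[
  \rho_{012}>\lambda,\qquad \rho_{123}>\mu,\qquad \rho_{013}<\nu.
\]
For $\nu<f(\lambda,\mu)$ we reverse all three. For $g$ we use $\rho_{023}$ in
place of $\rho_{013}$.

The comparisons imply the constraint by monotonicity. Conversely, suppose that
the constraint holds. The value $\psi(\kappa\lambda,\kappa\mu)$ grows
continuously from $0$ to $\infty$ with $\kappa$, so it equals $\nu$ for some
$\kappa_0\ne1$. The choice $(\rho_{012},\rho_{123})=(\kappa\lambda,\kappa\mu)$
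satisfies the comparisons for every $\kappa$ strictly between $1$ and
$\kappa_0$. As $\kappa$ tends to $\kappa_0$, the third comparison tends to an
equality.

\subsubsection{Forcing a grid}

Call the corners of the outer triangle $N$, $E$ and $O$, for north, east and
origin. To an inner point with barycentric coordinates $(b_N,b_E,b_O)$ we assign
the coordinates
\[
  x=b_E/b_O,\qquad y=b_N/b_O.
\]
This projective map takes the open triangle onto the open positive quadrant and
preserves segments. Lines through $N$ become vertical and lines through $E$
become horizontal. Thus $\Delta(N,p,q)$ is the region vertically above the
segment $pq$, and $\Delta(E,p,q)$ is the region to its right. Words such as
``above'' and ``left'' refer to these coordinates.

Let $R$ and $C$ be positive even integers, and put $m=RC$ and $t=R+C+2$. We
define six patterns of size $t+1+m$. They will force a convex chain of $t+1$
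points that bulges towards $O$, and a grid of $m$ points whose $C$ columns and
$R$ rows are delimited by the vertices of the chain.

Let $i,j\in\{0,1\}$, let $U$ be a pattern of size $m$, and let $L$ be a pattern
of size $t-1-i-j$. The \emph{frame} $F(i,j;U,L)$ asks for two points $v$ and
$u\in\Delta(N,O,v)$ such that
\begin{itemize}
\item $\Delta(N,E,v)$ is empty, $\Delta(N,O,u)$ contains exactly $i$ points, and
  $\Delta(O,E,v)$ contains exactly $j$ points;
\item the \emph{upper triangle} $(N,u,v)$ fits $U$, and the \emph{lower
  triangle} $(O,u,v)$ fits $L$.
\end{itemize}
Let $U_0$ ask for $m$ points stacked on $Nv$. For now, $U_1,U_2,U_3$ are
arbitrary patterns of size $m$. The patterns $L_0$ and $L_1$ both ask for a fan
from $u$ to $v$ with apex $O$ and empty pockets. In $L_0$ the fan has $t/2-1$
points and every blade contains one point. In $L_1$ it has $t/2$ points, the
first and last blades are empty, and every other blade contains one point. Put
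\begin{align*}
  \Pi_1&=F(0,0;U_0,L_0), & \Pi_3&=F(1,0;U_2,t-2),\\
  \Pi_2&=F(0,0;U_1,L_1), & \Pi_4&=F(0,1;U_3,t-2).
\end{align*}
The two remaining patterns create the columns and the rows.
\begin{itemize}
\item $\Pi_5$ asks for a fan of $t+1$ points from $E$ to $O$ with apex $N$. Each
  of the blades $3,\dots,C+2$ contains $R$ points, stacked on its side opposite
  to $N$. All other blades and all pockets are empty.
\item $\Pi_6$ asks for a fan of $t+1$ points from $N$ to $O$ with apex $E$. Each
  of the blades $2,\dots,R+1$ contains $C$ points, stacked on its side opposite
  to $E$. All other blades and all pockets are empty.
\end{itemize}

\begin{lemma}
  \label{lem:forcing}
  Suppose that $(N,E,O)$ fits $\Pi_1,\dots,\Pi_6$. Then the inner points can be
  named $z_0,\dots,z_t$ and $q_{c,r}$, for $1\le c\le C$ and $1\le r\le R$, so
  that the following holds.
  \begin{enumerate}
  \item[(a)] The numbers $\xi_c=x(z_{R+1+c})$ and $\eta_r=y(z_{R-r})$ satisfy
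    $\xi_0<\dots<\xi_C$ and $\eta_0<\dots<\eta_R$, and
    $q_{c,r}\in(\xi_{c-1},\xi_c)\times(\eta_{r-1},\eta_r)$.
  \item[(b)] In each of the four frames, the upper triangle contains exactly the
    points $q_{c,r}$. They are stacked on $Nv$, from left to right, in the
    lexicographic order of $(c,r)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \emph{The chain.} By uniqueness, $\Pi_1$ and $\Pi_2$ use the same points $u$
  and $v$. Call them $z_0$ and $z_t$. Let $z_1,\dots,z_{t-1}$ be the points of the
  lower triangle in their order around $O$, and let $Q$ be the set of the $m$
  points of the upper triangle. The pattern $L_0$ gives
  \begin{equation}
    \label{eq:convex}
    z_i\in\Delta(O,z_{i-1},z_{i+1})
  \end{equation}
  for odd $i$, and $L_1$ gives it for even $i$ with $0<i<t$. So $z_0,\dots,z_t$ is
  a convex chain that bulges towards $O$. For $i<j$, the points in
  $\Delta(O,z_i,z_j)$ are exactly $z_{i+1},\dots,z_{j-1}$.

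  \emph{The ends of the chain.} In $\Pi_3$ we have $v=z_t$ by uniqueness. If $u$
  were in $Q$, then $\Delta(N,u,z_t)$ would contain fewer than $m$ points. So $u$
  is on the chain, and the count in the lower triangle gives $u=z_1$. The point
  $z_0$ is not in this lower triangle. It is not in the upper triangle either,
  since that would then contain $Q\cup\{z_0\}$. Hence $z_0\in\Delta(N,O,z_1)$,
  which is~\eqref{eq:convex} with $z_{-1}=N$, and the upper triangle contains
  exactly $Q$. In particular, $N,z_0,\dots,z_t$ is a convex polygon with $Q$ in
  its interior.

  The upper triangle of $\Pi_4$ lies in the interior of this polygon. So its $m$
  points are those of $Q$, and $u$ and $v$ are on the chain, with $u$ before $v$.
  We have $v\ne z_t$ because $\Delta(O,E,z_t)$ is empty. The count in the lower
  triangle now gives $(u,v)=(z_0,z_{t-1})$. The only point left for
  $\Delta(O,E,z_{t-1})$ is $z_t$, which is~\eqref{eq:convex} with $z_{t+1}=E$.
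  Therefore $N,z_0,\dots,z_t,E$ is a convex polygon $K$. Along the chain, $x$
  increases and $y$ decreases.

  By $\Pi_1$, the set $Q$ is stacked on $Nz_t$. Let $p,q\in Q$ with $p$ to the
  left of $q$, so that $q$ is above the segment $pz_t$. The point $p$ is above the
  line $z_0z_t$ and $z_{t-1}$ is below it, so the segment $pz_{t-1}$ runs below
  $pz_t$. As $x(q)<x(z_{t-1})$, the point $q$ is above $pz_{t-1}$. Hence $Q$ is
  also stacked on $Nz_{t-1}$.

  \emph{Columns and rows.} In $\Pi_5$, every inner point that is not a point of
  the fan lies in a triangle spanned by $N$ and two inner points, and hence in the
  interior of $K$. The points $z_i$ are vertices of $K$, so the fan is
  $z_t,\dots,z_0$. In the same way, the fan of $\Pi_6$ is $z_0,\dots,z_t$. Thus
  every point of $Q$ lies in one of the \emph{columns}
  $\Delta(N,z_{R+c},z_{R+1+c})$, $1\le c\le C$, and in one of the \emph{rows}
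  $\Delta(E,z_{R-r},z_{R-r+1})$, $1\le r\le R$.

  Suppose that two points of $Q$ share both a column and a row. By the stacking
  conditions in $\Pi_5$ and $\Pi_6$, the line through them crosses two different
  edges of the chain. Its intersection with $K$ is then contained in the convex
  hull of the chain, which has no point of $Q$. This is a contradiction. Since
  $|Q|=RC$, column $c$ and row $r$ share exactly one point $q_{c,r}$. This
  proves~(a).

  It remains to find the order within a column. Let $p$ be to the left of $q$ in
  the same column, and let $o$ be the point where the line $pq$ crosses the edge of
  the chain under that column. The ray from $p$ through $q$ stays in the interior
  of $K$ until it meets $Nz_t$. So $o$ is to the left of $p$. Moreover,
  $y(o)<\eta_0<y(p)$. Hence the line has positive slope and $q$ is in a higher row
  than $p$. This proves~(b).
\end{proof}

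The patterns put no restriction on the relative spacing of the rows or of the
columns.

\begin{lemma}
  \label{lem:spacing}
  Let $x_1<\dots<x_C$ and $y_1<\dots<y_R$, and let $U_1,U_2,U_3$ all be the
  integer $m$. There is a point set in general position in which $(N,E,O)$ fits
  $\Pi_1,\dots,\Pi_6$, and in which any three points $q_{c,r}$ are oriented like
  the corresponding points $(x_c,y_r)$ whenever the latter are not collinear.
\end{lemma}
\begin{proof}
  Scaling and translating the two axes separately does not change orientations.
  So we may choose numbers with $4=\xi_0<x_1<\xi_1<\dots<x_C<\xi_C<5$. Let
  $0<\theta<1$ be smaller than all differences $x_{c+1}-x_c$. We may also arrange
  that $5-\theta=\eta_0<y_1<\eta_1<\dots<y_R<\eta_R=5$. With
  $\pi(s)=1+(5-s)^2/10$, put
  \[
    z_{R-r}=(\pi(\eta_r),\eta_r),\qquad z_{R+1+c}=(\xi_c,\pi(\xi_c)),\qquad
    z_t=(5,1),\qquad q_{c,r}=(x_c,y_r).
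  \]
  The edges of the chain before $z_R$ have increasing slopes of at most $-5$. The
  edge $z_Rz_{R+1}$ has a slope between $-2$ and $-1/2$. The later edges have
  increasing negative slopes of at least $-1/5$. So the chain is convex and
  decreasing.

  All $q_{c,r}$ lie above the line $x+y=6$ through $z_0$ and $z_t$, and their
  $x$-coordinates lie between those of $z_1$ and $z_{t-1}$. The points of a column
  are on a vertical line through its edge of the chain, and the points of a row are
  on a horizontal line through its edge. Choose $u$, $v$ and the fans as in the
  proof of Lemma~\ref{lem:forcing}. Then all requirements other than $U_0$ and
  general position are met.

  The segment from a grid point to $z_t$ has slope less than $-3$. It therefore
  drops by more than $3\theta$ before it reaches the next column, and passes below
  all points of all later columns. Now move each $q_{c,r}$ to the right by
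  $\delta y_r$ for a small $\delta>0$. The higher points of a column are then to
  the right of the lower ones, so the grid is stacked on $Nz_t$. All requirements
  are strict inequalities. They survive this move, and a final smaller
  perturbation into general position.
\end{proof}

\subsubsection{Reduction}

Fix a ratio system. Every variable gets $48$ consecutive rows, divided from
bottom to top into \emph{bands} $0,1,2$ with $2$, $44$ and $2$ rows. Every
constraint gets $20$ consecutive columns, divided from left to right into bands
$0,1,2,3$. Their widths are $2,12,4,2$ if the constraint involves $f$, and
$2,4,12,2$ if it involves $g$. This defines $R$ and $C$.

In a grid as in Lemma~\ref{lem:forcing}, the two halves of each band are
separated by one of the numbers $\xi_c$ or $\eta_r$, the \emph{axis} of the band.
The axes of a constraint serve as its numbers $X_0<X_1<X_2<X_3$. A variable with
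axes $Y_0<Y_1<Y_2$ has the \emph{value} $(Y_2-Y_1)/(Y_1-Y_0)$.

Consider a comparison between a ratio $\rho_{\alpha\beta\gamma}$ and a variable
$\lambda$. With the axes of the constraint and of $\lambda$, put
\[
  M_0=(X_\alpha,Y_0),\qquad M_1=(X_\beta,Y_1),\qquad M_2=(X_\gamma,Y_2).
\]
Comparing the slopes of $M_0M_1$ and $M_1M_2$ shows that
$\rho_{\alpha\beta\gamma}>\lambda$ if and only if $M_1$ is above the line
$M_0M_2$. We check this by counting grid points.

The \emph{test} for $\rho_{\alpha\beta\gamma}>\lambda$ is as follows. Let $p$ be
the grid point in the first column of band $\alpha$ and the top row of band $0$.
Let $p'$ be the grid point in the first column of band $\gamma$ and the top row
of band $2$. Let $I$ be the set of grid points strictly between $p$ and $p'$ in
lexicographic order. Let $B$ consist of those points of $I$ that lie
\begin{enumerate}
\item[(i)] in the row of $p$ or in a lower row, or
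\item[(ii)] in the column of $p'$, or
\item[(iii)] in row band $1$ and in a column band strictly between $\beta$ and
  $\gamma$.
\end{enumerate}
The number $|B|$ depends only on the ratio system. The test \emph{passes} if
exactly $|B|$ points of $I$ are below the line $pp'$.

The test for $\rho_{\alpha\beta\gamma}<\lambda$ is the image of this one under a
half-turn, which reverses the orders of the rows and of the columns. Explicitly,
$p$ and $p'$ are in the last columns of bands $\alpha$ and $\gamma$ and in the
bottom rows of bands $0$ and $2$. The set $B$ consists of the points of $I$ in the
row of $p'$ or higher, those in the column of $p$, and those in row band $1$ and
in a column band strictly between $\alpha$ and $\beta$. This test passes if
exactly $|B|$ points of $I$ are above $pp'$.

\begin{lemma}
  \label{lem:tests}
  \begin{enumerate}
  \item[(a)] If a test passes in a grid as in Lemma~\ref{lem:forcing}, then its
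    comparison holds.
  \item[(b)] If the ratio system has a solution, then there are $x_1<\dots<x_C$
    and $y_1<\dots<y_R$ such that every test passes for the points $(x_c,y_r)$,
    with no point of $I$ on the line $pp'$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By the half-turn symmetry, we need only discuss a comparison
  $\rho_{\alpha\beta\gamma}>\lambda$.

  (a) Suppose that $M_1$ is on or below the line $M_0M_2$. This line has positive
  slope, and $p$ and $p'$ are above and to the left of $M_0$ and $M_2$,
  respectively. So the segment $pp'$ is above the line. Let $D$ consist of the
  points of $I$ in rows lower than that of $p$, together with the points of $I$
  with $x>X_\beta$ and $y<Y_1$. The former are lower than both $p$ and $p'$, and
  the latter are below the line $M_0M_2$. By Lemma~\ref{lem:forcing}(b), all
  points of $I$ lie horizontally between $p$ and $p'$. So all points of $D$ are
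  below $pp'$.

  Let band $\beta$ have $2d$ columns, and let $e$ be the number of columns
  strictly between bands $\beta$ and $\gamma$. By the choice of the widths,
  $(d,e)$ is $(2,0)$, $(6,0)$ or $(6,4)$, also after a half-turn. Hence $d\ge e+2$.
  The set $D\setminus B$ contains the $22d$ points in the right half of column band
  $\beta$ and the lower half of row band $1$. The set $B\setminus D$ consists of at
  most $19$ points in the row of $p$, of $23$ points in the column of $p'$, and of
  $22e$ points of type (iii). Therefore
  \[
    |B\setminus D|\le 42+22e<22d\le|D\setminus B|.
  \]
  So more than $|B|$ points of $I$ are below $pp'$, and the test fails.

  (b) For every variable choose $Y_0<Y_1<Y_2$ giving its value in the solution. For
  every constraint choose $X_0<\dots<X_3$ as at the end of
  Section~\ref{sec:ratio}, with $\kappa$ close to $\kappa_0$. Translate these groups
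  of numbers so that they appear in the order of the rows and columns. Place the
  rows and columns of each band, in the right order, within distance $\delta$ of
  the corresponding number. As $\delta\to0$, the points $p$ and $p'$ tend to $M_0$
  and $M_2$.

  The points of types (i) and (ii) are strictly below $pp'$. Any other point of $I$
  lies in a column band $i$ with $\alpha\le i<\gamma$, and in row band $1$ or
  higher. If it is higher than row band $1$, its limit has $x<X_\gamma$ and
  $y\ge Y_2$, and so is strictly above $M_0M_2$. If it is in row band $1$, its limit
  is $(X_i,Y_1)$. For $i\le\beta$ this point is strictly above $M_0M_2$, because
  $M_1$ is. The case $i>\beta$ is type (iii) and occurs only for the third
  comparison of a constraint. For $\kappa=\kappa_0$ the point $M_1$ would be on the
  line and $(X_i,Y_1)$ strictly below it. So $(X_i,Y_1)$ is still strictly below it
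  when $\kappa$ is close to $\kappa_0$. For small $\delta$, the points of $B$ are
  therefore strictly below $pp'$, and those of $I\setminus B$ are strictly above it.
\end{proof}

\begin{theorem}
  \label{thm:rooted}
  Rooted \NoMap is \ER-complete for every fixed $k\ge6$.
\end{theorem}
\begin{proof}
  Membership was shown in Section~\ref{sec:patterns}. Since graphs may be repeated,
  it suffices to prove hardness for $k=6$. We reduce from the problem of
  Lemma~\ref{lem:ratio}.

  A test prescribes the number of points in $\Delta(N,p,p')$, where $p$ and $p'$ are
  specified by their positions in the lexicographic order. Tests of different
  constraints occupy disjoint intervals of this order. For $\ell=1,2,3$, let
  $U_\ell$ be the pattern that Lemma~\ref{lem:count} provides for the tests of the
  $\ell$-th comparisons of all constraints. This completes the definition of
  $\Pi_1,\dots,\Pi_6$. Their size is $O(RC)$, and their graphs can be built in
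  polynomial time. By Lemma~\ref{lem:graph}, it remains to show that the patterns
  are compatible if and only if the system has a solution.

  If some triple fits all six patterns, then Lemma~\ref{lem:forcing} gives a grid.
  By part~(b) of that lemma and Lemma~\ref{lem:count}, all tests pass. By
  Lemma~\ref{lem:tests}(a) all comparisons hold, so the values of the variables
  solve the system.

  Conversely, given a solution, apply Lemma~\ref{lem:spacing} to the numbers from
  Lemma~\ref{lem:tests}(b). In the resulting point set the three upper triangles of
  $\Pi_2,\Pi_3,\Pi_4$ are stacked, by Lemma~\ref{lem:forcing}(b), and all tests
  pass. By Lemma~\ref{lem:count} these triangles fit $U_1,U_2,U_3$. So $(N,E,O)$
  fits all six patterns.
\end{proof}

\subsection{Removing the roots}

Without roots, each graph may choose any outer face. We will use so many graphs
that six of them are bound to draw corresponding parts in the same triangle.
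Sorting drawings by the positions of a few vertices, and then applying the
pigeonhole principle, is also how explicit negative instances are obtained
in~\cite{chk,steiner}. We need two further properties: the family must be
embeddable whenever the original patterns are compatible, and the number of graphs
must be small compared with $n$.

We cannot control which six graphs end up together. The first step therefore makes
any six of them sufficient, by means of a perfect hash family~\cite{fredman}.

\begin{lemma}
  \label{lem:hash}
  Given patterns $\Pi_1,\dots,\Pi_6$ of size $s\ge1$ and an integer $k\ge6$, we can
  compute, in time polynomial in $s$ and $k$, patterns $\Lambda_1,\dots,\Lambda_k$
  of a common size $h=O(s\log^5k)$ with the following properties.
  \begin{enumerate}
  \item[(a)] If $\Pi_1,\dots,\Pi_6$ are compatible, then so are
    $\Lambda_1,\dots,\Lambda_k$.
  \item[(b)] If a triple in $P$ fits $\Lambda_j$ for six different indices $j$, then
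    some triple in $P$ fits $\Pi_1,\dots,\Pi_6$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write the indices in binary. Any six different indices can be told apart by five
  bit positions: as long as two of them agree on the positions chosen so far, add a
  position where they differ. Let $\chi_1,\dots,\chi_d$ be all maps
  $\{1,\dots,k\}\to\{1,\dots,6\}$ that depend on at most five bit positions. Then
  $d=O(\log^5k)$, and every set of six indices is mapped onto $\{1,\dots,6\}$ by
  some $\chi_i$.

  Let $\Lambda_j$ ask for a fan of $d$ points with empty blades, in which pocket $i$
  fits $\Pi_{\chi_i(j)}$. We use the same roles and orders of the corners for all
  $j$. The size is $h=d(s+1)$. For~(a), take any fan of $d$ points, put into each
  pocket an affine copy of a triangle that fits all six patterns, and perturb. In
  the situation of~(b), the six patterns use the same fan by uniqueness. If $\chi_i$
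  maps their indices onto $\{1,\dots,6\}$, then pocket $i$ fits $\Pi_1,\dots,\Pi_6$.
\end{proof}

Next we bound the number of triangles that enclose almost all of $P$. The proof is
the sampling argument of Clarkson and Shor~\cite{clarkson}.

\begin{lemma}
  \label{lem:sampling}
  For $h\ge1$, at most $3(h+1)^3$ triangles with corners in $P$ have at most $h$
  points of $P$ outside their closure.
\end{lemma}
\begin{proof}
  Sample each point of $P$ independently with probability $1/(h+1)$. A triangle as
  in the statement is the convex hull of the sample if its corners are sampled and
  no point outside it is. This has probability at least
  $(h+1)^{-3}(1-1/(h+1))^h>(h+1)^{-3}/3$. For different triangles these events are
  disjoint.
\end{proof}

Let $W\ge4$. The \emph{double wheel} consists of a cycle of length $2W$ and two
\emph{hubs}, each adjacent to all vertices of the cycle. For every second edge of
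the cycle, we \emph{fill} both faces at this edge with a copy of $G(\Lambda_j)$,
gluing the first root to the hub and the other two roots to the ends of the edge.
Call the resulting planar graph $H_j$. It has $n=2+2W(h+1)$ vertices.

\begin{lemma}
  \label{lem:unroot}
  Let $k>4320(h+1)^5$. If $\Pi_1,\dots,\Pi_6$ are compatible, then $H_1,\dots,H_k$
  have a simultaneous geometric embedding without mapping. Conversely, the point set
  of any such embedding contains a triple that fits $\Pi_1,\dots,\Pi_6$.
\end{lemma}
\begin{proof}
  For the first claim, take a plane straight-line drawing of the double wheel whose
  outer face is not a filled one. By Lemma~\ref{lem:hash}(a), some triangle fits all
  $\Lambda_j$. Put an affine copy of it into each filled face. By
  Lemma~\ref{lem:graph}, every $H_j$ can be drawn on the resulting points.

  Conversely, suppose that all $H_j$ are drawn on $P$. The double wheel is
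  $3$-connected, so it has the same facial triangles in every plane drawing. The
  interior of each copy of $G(\Lambda_j)$ is connected and adjacent to all three of
  its roots, so it lies in the face it was glued to. Let $T_j$ be the outer triangle
  of the double wheel in the drawing of $H_j$, and let $A_j$ be the corner of $T_j$
  that is a hub. At most $h$ points lie outside $T_j$. By
  Lemma~\ref{lem:sampling}, there are at most $9(h+1)^3$ possible pairs $(T_j,A_j)$.
  Hence there is a set $J$ of more than $480(h+1)^2$ indices with the same pair
  $(T,A)$.

  Number the points of $P\setminus\{A\}$ in the closed triangle $T$ in their order
  around $A$. The \emph{span} of two such points is the absolute difference of their
  numbers. Fix $j\in J$. The bounded faces of the double wheel at $A$ divide the
  angle of $T$ at $A$ into wedges, and at least $W-1$ of these faces are filled. A
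  point in the interior of the wedge of a filled face is one of the $h$ points in
  that face, or the other hub, or a point in a filled face at the other hub. The
  last two kinds comprise at most $Wh+1$ points altogether. So the spans of the cycle
  edges of the bounded filled faces at $A$ add up to at most
  \[
    W(h+1)+Wh+1\le2W(h+1).
  \]
  Fewer than $W/4$ of these spans exceed $8(h+1)$, and $W-1-W/4\ge W/2$. By
  Lemma~\ref{lem:graph}, there are thus at least $W/2$ ordered pairs $(b,c)$ of span
  at most $8(h+1)$ such that $(A,b,c)$ fits $\Lambda_j$.

  The number of all ordered pairs of span at most $8(h+1)$ is at most
  $16(h+1)n\le48W(h+1)^2$. Since $|J|\cdot W/2>5\cdot48W(h+1)^2$, some pair occurs for
  six different indices $j$. Now apply Lemma~\ref{lem:hash}(b).
\end{proof}

\begin{theorem}
  \label{thm:nomap}
  \NoMap is \ER-complete. For every fixed $\epsilon>0$, it remains so for collections
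  of $k\le n^\epsilon$ graphs on $n$ vertices.
\end{theorem}
\begin{proof}
  Membership was shown in Section~\ref{sec:patterns}. Let $\Pi_1,\dots,\Pi_6$ be the
  patterns from the proof of Theorem~\ref{thm:rooted}, and let $s$ be their size. Put
  $k=c_0s^6$. Since $h=O(s\log^5k)$, we have $k>4320(h+1)^5$ for all $s$ if the
  absolute constant $c_0$ is large enough. This condition does not involve $W$. So we
  may take $W=k^{\lceil1/\epsilon\rceil}$, which gives $k\le n^\epsilon$. The graphs
  $H_1,\dots,H_k$ can be built in polynomial time. By Lemma~\ref{lem:unroot}, they
  form a positive instance if and only if the patterns are compatible.
\end{proof}

A point set is \emph{universal} for a family of planar graphs if each member has a
plane straight-line drawing on some subset of it. A family of $n$-vertex graphs is a
positive instance of \NoMap exactly if it has a universal point set of size $n$.

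\begin{observation}
  It is \ER-hard to compute the smallest size of a universal point set for a given
  family of planar graphs.
\end{observation}

\section{Embeddings without mapping requiring doubly exponential grids}
\label{sec:grid}

Any embedding can be perturbed and scaled to have integer coordinates. We say that
it fits on a \emph{grid of size $S$} if these can be taken from $\{0,\dots,S\}$.
One might hope that the freedom to choose the bijections makes a small grid
sufficient. It does not.

\begin{theorem}
  \label{thm:coordinates}
  \begin{enumerate}
  \item[(a)] For infinitely many $n$, there is a positive instance of rooted \NoMap
    with six graphs on $n$ vertices whose embeddings all need a grid of size
    $2^{2^{\Omega(\sqrt n)}}$.
  \item[(b)] For infinitely many $n$, there is a positive instance of \NoMap with
    polynomially many graphs on $n$ vertices whose embeddings all need a grid of size
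    $2^{2^{\Omega(\sqrt n/\log^{5/2}n)}}$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Consider the ratio system
  \[
    \mu<g(\mu,\lambda_0),\qquad
    \lambda_{i+1}>f(\lambda_i,\lambda_i)\quad(0\le i<\ell).
  \]
  The first constraint says that $\lambda_0>1+\mu$, and the others say that
  $\lambda_{i+1}>\lambda_i+\lambda_i^2$. So the system has a solution, and every
  solution has $\lambda_1>2$ and $\lambda_\ell>2^{2^{\ell-1}}$. Its six patterns have
  size $s=\Theta(\ell^2)$. For~(a) we take their graphs. For~(b) we take
  $H_1,\dots,H_k$ with $k=c_0s^6$ and $W=4$, so that $s\le n=O(\ell^2\log^5\ell)$.
  Both are positive instances.

  Consider an embedding on a grid of size $S$. It need not be in general position.
  However, in each drawing the distance between two vertices, or between a vertex and
  an edge not incident to it, is at least $1/(2S)$. So we may move every point by less
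  than $1/(4S)$ and keep all drawings plane. Choosing the new points one at a time
  from a finer grid, off all lines spanned by the earlier ones, we get an embedding
  in general position on a grid of size $S'=(nS)^{O(1)}$.

  By Lemma~\ref{lem:graph} in case~(a) and Lemma~\ref{lem:unroot} in case~(b), some
  triple $(N,E,O)$ of these points fits the six patterns. As in the proof of
  Theorem~\ref{thm:rooted}, the values of the variables solve the system. The value of
  $\lambda_\ell$ is $(Y_2-Y_1)/(Y_1-Y_0)$, where each $Y_i$ is the coordinate $b_N/b_O$
  of one of the points. Such a coordinate is a quotient of two doubled triangle
  areas, which are positive integers of at most $S'^2$. Hence $Y_2-Y_1\le S'^2$ and
  $Y_1-Y_0\ge S'^{-4}$. It follows that $S'^6>2^{2^{\ell-1}}$, and so
  $S=2^{2^{\Omega(\ell)}}$.
\end{proof}

Goodman, Pollack and Sturmfels~\cite{gps} proved that the order type of any $n$
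points in general position can be realized on a grid of size $2^{2^{O(n)}}$, and that
some such order types need size $2^{2^{\Omega(n)}}$. By the first statement, a grid of
size $2^{2^{O(n)}}$ suffices for every positive instance, rooted or not. So the worst
case is indeed doubly exponential. With more graphs, the rooted problem attains this
upper bound.

\begin{observation}
  There are positive instances of rooted \NoMap with $O(n^2)$ graphs on $n$ vertices
  whose embeddings all need a grid of size $2^{2^{\Omega(n)}}$.
\end{observation}
\begin{proof}
  Take $m=n-3$ points from the lower bound of~\cite{gps}. After an affine map, they
  lie in the positive quadrant and form a sequence $q_1,\dots,q_m$ that increases in
  both coordinates. They are then stacked on the side $NE$. Take the pattern that says
  so. For every $i<j$, take also the pattern of Lemma~\ref{lem:count} that prescribes
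  the number $n_{ij}$ of points above the segment $q_iq_j$.

  In any triangle that fits all these patterns, the set of points above $q_iq_j$ is
  the same as in the original configuration. This follows by induction on $j-i$. The
  shorter segments determine the order of the slopes from $q_i$ to
  $q_{i+1},\dots,q_{j-1}$, and the points above $q_iq_j$ are the $n_{ij}$ with the
  largest slopes. So every embedding in general position realizes the given order
  type, up to reflection. Other embeddings can be brought into general position as in
  the previous proof.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Dropping the mapping does not make simultaneous geometric embedding easier: the
problem is still \ER-complete and can still require doubly exponential grids.
Several questions remain. Our number of graphs is constant only for the rooted
problem. Lemma~\ref{lem:unroot} needs a number of graphs that grows with the size of
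the patterns, and we do not know whether unrooted \NoMap is hard for any fixed $k$.
For the rooted problem, the cases $2\le k\le5$ are open. In
Theorem~\ref{thm:coordinates}, the top exponent might be improved to linear. Finally,
a hardness proof for two unrooted graphs would have to produce a negative instance,
and would thereby answer the question of Brass et al.

\end{document}
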